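\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mi}{{\bf M}^{\rm int}}
\newcommand{\Me}{{\bf M}^{\rm ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A flow proof of the equivalence of intrinsic and extrinsic\\ area bounds for minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Florit-Simon \cite{Flo26} proved that the intrinsic and extrinsic area densities of a complete, connected minimal immersion in $\R^N$ have the same limit at infinity, and that the immersion is proper if this limit is finite. We give a short, self-contained proof. It rests on one observation: the flow of the tangential part of the position vector multiplies areas exactly as a dilation does, and moves points no farther than the dilation would. The argument also gives a local version of the theorem.
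\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a smooth minimal immersion $i:\Sigma^d\to\R^N$. We give $\Sigma$ the induced metric, and write $d_\Sigma$ for its distance, $B_R^\Sigma(p)$ for its open balls and $|\cdot|$ for its $d$-dimensional area. The \textit{intrinsic} and \textit{extrinsic area densities} at a point $p\in\Sigma$ and scale $R>0$ are
$$
\Mi_R(\Sigma,p):=\frac{|B_R^\Sigma(p)|}{R^d}\qquad\mbox{and}\qquad \Me_R(\Sigma,p):=\frac{|E_R(p)|}{R^d},
$$
where $E_R(p):=\{x\in\Sigma:|i(x)-i(p)|<R\}$. Since $i$ is not assumed to be proper, $E_R(p)$ may have infinite area. Let $\omega_d$ be the volume of the unit ball of $\R^d$.

The purpose of this note is to give a simpler proof of the main theorem of \cite{Flo26}:

\begin{theorem}[{\cite[Theorem 1.1]{Flo26}}]\label{thm:main}
Suppose that $i:\Sigma^d\to\R^N$ is a smooth minimal immersion, with $\Sigma$ complete, connected and without boundary. For every $p\in\Sigma$, both densities are nondecreasing functions of $R$, and
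$$
\lim_{R\to\infty}\Mi_R(\Sigma,p)=\lim_{R\to\infty}\Me_R(\Sigma,p)\in[\omega_d,\infty].
$$
Hence one density is bounded exactly when the other is. If they are bounded, then $i$ is proper.
\end{theorem}

\begin{remark}\label{rmk:compare}
Since $B_R^\Sigma(p)\subset E_R(p)$, the point is to bound extrinsic area by intrinsic area. The proof in \cite{Flo26}, which is the only earlier one we know of, first derives an intrinsic monotonicity formula with an explicit error term, by integrating over geodesic balls and spheres. It then converts smallness of that term into a pointwise chord-arc estimate, and concludes that $E_R(p)\subset B^\Sigma_{(1+\varepsilon)R}(p)$ for large $R$. Extrinsic monotonicity is quoted from \cite{All72}.

We instead take a bounded piece of $E_R(p)$ and let it flow outwards for a long time, so that its initial distance from $p$ becomes negligible. This yields one inequality (Lemma \ref{lem:growth}), and three choices of a set in it give the two monotonicity statements and the equality of the limits. No error term, chord-arc estimate or integration by parts is needed. We never differentiate $d_\Sigma$, so the regularity of geodesic spheres plays no role.
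\end{remark}

Theorem \ref{thm:main} was motivated by stable minimal hypersurfaces. In \cite{Flo26} it is combined with the work of Bellettini \cite{Bel25} and a blow-up argument to carry the curvature estimates of \cite{SSY75} over to $\R^7$. (A proof of the stable Bernstein theorem in $\R^7$ with no area assumption has since appeared in the preprint \cite{HLW26}.) As a by-product, our argument gives a local statement which makes the blow-up unnecessary; see Remark \ref{rmk:curv}. It is not used in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:local}
Suppose that $i:\Sigma^d\to\R^N$ is a smooth minimal immersion, with $\Sigma$ connected and metrically complete, possibly with boundary. Let $d_\Sigma(p,\partial\Sigma)>R$ and $|B_R^\Sigma(p)|\leq\Lambda R^d$, and set $\rho:=\omega_dR/(2^{2d+3}\Lambda)$. Then the connected component $U$ of $E_\rho(p)$ containing $p$ satisfies
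$$
U\subset B_{R/4}^\Sigma(p)\qquad\mbox{and}\qquad |U|\leq 2^d\Lambda\rho^d,
$$
and it is properly immersed in the Euclidean ball $B_\rho^{\R^N}(i(p))$.
\end{theorem}

The ingredients of the proof have the following precedents.
\begin{itemize}
\item Extrinsic monotonicity is classical \cite{All72}. For intrinsic monotonicity and the resulting lower area bound, see \cite[Section 7]{Yau75} and \cite[Proposition 2.4]{MP24}. All of these start from the identity $\Delta_\Sigma|i|^2=2d$, as we do.
\item The closest precedent for our method is due to Al\'ias, Caminha and do Nascimento \cite[Theorem 2.1 and Section 4]{ACN21}. They bound the volume of geodesic balls from below by following a small ball along the flow of a \emph{bounded} vector field with positive divergence. Using tangential parts of conformal fields, they deduce that a complete, bounded minimal submanifold of $\R^N$ cannot have polynomial volume growth. We apply the same mechanism to a field of linear growth and to arbitrary subsets of an extrinsic ball, keeping the sharp constants.
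\item The deduction of properness from finite extrinsic area and a lower area bound for intrinsic balls is standard; see the remarks following Theorem 2 in \cite{Bel25}.
\end{itemize}

\section{Proofs}\label{sec:proofs}

Until the proof of Theorem \ref{thm:main} is finished, $\Sigma$ is as in that theorem. Fix $p\in\Sigma$, translate so that $i(p)=0$, and abbreviate $B_R:=B_R^\Sigma(p)$, $E_R:=E_R(p)$, $\Mi_R:=\Mi_R(\Sigma,p)$ and $\Me_R:=\Me_R(\Sigma,p)$. The intrinsic $h$-neighbourhood of a set $A\subset\Sigma$ is
$$
A_h:=\{y\in\Sigma:d_\Sigma(y,A)<h\}.
$$
Areas may equal $+\infty$. We freely use that $|i(x)-i(y)|\leq d_\Sigma(x,y)$.

Our tool is Liouville's formula: the Jacobian $J_t$ of the flow $\Phi_t$ of a smooth vector field $X$, taken with respect to the Riemannian measure, solves $\partial_tJ_t=\big(({\rm div}\,X)\circ\Phi_t\big)J_t$ with $J_0=1$. It does not require orientability.

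\begin{lemma}[Growth of neighbourhoods]\label{lem:growth}
For all $R,h>0$ and every open set $A\subset E_R$,
\begin{equation}\label{eq:growth}
\frac{|A|}{R^d}\leq\frac{|A_h|}{(R+h)^d}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X:=\frac12\nabla^\Sigma|i|^2$, which is the tangential part of the position vector. Minimality means that $\Delta_\Sigma i=0$, so
$$
|X|\leq|i|\qquad\mbox{and}\qquad{\rm div}_\Sigma X=|\nabla^\Sigma i|^2+i\cdot\Delta_\Sigma i=d.
$$
Let $\Phi_t$ be the flow of $X$. Along a trajectory we have $\frac{d}{dt}|i|^2=2|X|^2\leq2|i|^2$. Hence the trajectory starting at $x$ has speed at most $|i(\Phi_t(x))|\leq e^t|i(x)|$ at time $t\geq0$, and integrating gives
\begin{equation}\label{eq:move}
d_\Sigma(x,\Phi_t(x))\leq(e^t-1)\,|i(x)|.
\end{equation}
Closed balls of $\Sigma$ are compact by completeness, so \eqref{eq:move} shows that $\Phi_t$ is defined on all of $\Sigma$ for all $t\geq0$. Like any flow map, it is a diffeomorphism onto its image, and by Liouville's formula its Jacobian is $(e^t)^d$.

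Choose $t$ with $e^t=(R+h)/R$. By \eqref{eq:move}, every point of $A$ moves by less than $h$. Thus $\Phi_t(A)\subset A_h$, and
\[
|A_h|\geq|\Phi_t(A)|=\Big(\frac{R+h}{R}\Big)^d|A|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textit{Monotonicity.} If $A=B_R$ then $A_h\subset B_{R+h}$, and if $A=E_R$ then $A_h\subset E_{R+h}$. So \eqref{eq:growth} shows that $\Mi_R$ and $\Me_R$ are nondecreasing. Call their limits $\Mi_\infty$ and $\Me_\infty$. On any Riemannian manifold $\Mi_R\to\omega_d$ as $R\to0$. As the base point was arbitrary, monotonicity gives
\begin{equation}\label{eq:lower}
|B_R^\Sigma(q)|\geq\omega_dR^d\qquad\mbox{for all }q\in\Sigma\mbox{ and }R>0.
\end{equation}
Together with $B_R\subset E_R$, this shows that $\omega_d\leq\Mi_\infty\leq\Me_\infty$.

\smallskip
\textit{Equality of the limits.} Fix $R,L>0$ and take $A=E_R\cap B_L$. Then $A_h\subset B_{L+h}$, so \eqref{eq:growth} gives
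$$
\frac{|E_R\cap B_L|}{R^d}\leq\Big(\frac{L+h}{R+h}\Big)^d\,\Mi_{L+h}\longrightarrow\Mi_\infty\qquad\mbox{as }h\to\infty.
$$
Since $\Sigma$ is connected, the balls $B_L$ exhaust it. Letting $L\to\infty$ we get $\Me_R\leq\Mi_\infty$ for every $R$, and therefore $\Me_\infty=\Mi_\infty$.

\smallskip
\textit{Properness.} Suppose that the common limit is finite, so that $|E_{R+1}|<\infty$ for every $R$. If $E_R$ were unbounded in $\Sigma$, it would contain infinitely many points at mutual intrinsic distance at least $2$. The intrinsic unit balls around them would be disjoint subsets of $E_{R+1}$, each of area at least $\omega_d$ by \eqref{eq:lower}, which is impossible. So the preimage of a compact subset of $\R^N$ is closed and bounded in $\Sigma$, hence compact.
\end{proof}

It remains to prove the local statement.

\begin{proof}[Proof of Theorem \ref{thm:local}]
In the proof of Lemma \ref{lem:growth}, the trajectory of a point $x\in A$ is only followed inside the closed intrinsic ball of radius $h$ around $x$. If $d_\Sigma(x,\partial\Sigma)>h$, this ball is a compact subset of the interior of $\Sigma$. So \eqref{eq:growth} still holds provided that $d_\Sigma(\cdot,\partial\Sigma)>h$ on $A$, and consequently \eqref{eq:lower} holds for all radii smaller than $d_\Sigma(q,\partial\Sigma)$. In particular $\Lambda\geq\omega_d$, whence $\rho\leq R/4$. Taking $A=E_s\cap B_{R/2}$ and $h=R/2$, we obtain
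\begin{equation}\label{eq:local}
|E_s\cap B_{R/2}|\leq\frac{s^d\,|B_R|}{(s+R/2)^d}\leq2^d\Lambda s^d\qquad\mbox{for every }s>0.
\end{equation}

Suppose that $U\not\subset B_{R/4}$. Being connected, $U$ then contains a point $x_j$ with $d_\Sigma(p,x_j)=2j\rho$ for each integer $0\leq j\leq R/(8\rho)$. The balls $B_\rho^\Sigma(x_j)$ are disjoint subsets of $E_{2\rho}\cap B_{R/2}$, and there are more than $R/(8\rho)=4^d\Lambda/\omega_d$ of them. By \eqref{eq:lower} their total area exceeds $4^d\Lambda\rho^d$, which contradicts \eqref{eq:local} with $s=2\rho$.

Hence $U\subset B_{R/4}$, and \eqref{eq:local} with $s=\rho$ bounds its area. Finally, $U$ is relatively closed in $E_\rho$. So for each compact $K\subset B_\rho^{\R^N}(0)$, the set $U\cap i^{-1}(K)$ is closed and bounded in $\Sigma$, hence compact.
\end{proof}

\begin{remark}\label{rmk:curv}
Let $2\leq n\leq6$. By \cite[Theorem 2]{Bel25}, a smooth, properly immersed, two-sided stable minimal hypersurface in $B_\rho^{\R^{n+1}}(0)$, passing through $0$ and of area at most $\Lambda'\rho^n$, satisfies $|\mathrm{II}|\leq C(n,\Lambda')/\rho$ in $B_{\rho/8}^{\R^{n+1}}(0)$. Now let $\Sigma^n\to\R^{n+1}$ be two-sided, stable and as in Theorem \ref{thm:local}. That theorem applies at each $q\in B_{R/2}^\Sigma(p)$, with $R/2$ and $2^n\Lambda$ in place of $R$ and $\Lambda$. Using Bellettini's estimate on the resulting components $U$, we get
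$$
|\mathrm{II}_\Sigma|\leq\frac{C(n,\Lambda)}{R}\qquad\mbox{in }B_{R/2}^\Sigma(p).
$$
For $n=6$ this is \cite[Theorem 1.4]{Flo26}, and letting $R\to\infty$ gives the flatness result \cite[Theorem 1.3]{Flo26}.
\end{remark}

\begin{thebibliography}{HLW26}

\bibitem[ACN21]{ACN21}
L.~J. Al\'ias, A.~Caminha and F.~Y. do Nascimento, \textit{A maximum principle related to volume growth and applications}, Ann. Mat. Pura Appl. \textbf{200} (2021). arXiv:2001.07079.

\bibitem[All72]{All72}
W.~K. Allard, \textit{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[Bel25]{Bel25}
C.~Bellettini, \textit{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via iteration \`a la De Giorgi}, Invent. Math. \textbf{240} (2025). arXiv:2310.01340.

\bibitem[Flo26]{Flo26}
E.~Florit-Simon, \textit{Equivalence of intrinsic and extrinsic area bounds for minimal surfaces}, preprint (2026). arXiv:2605.06468.

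\bibitem[HLW26]{HLW26}
H.~Hong, H.~Li and G.~Wang, \textit{The stable Bernstein theorem in $\R^7$}, preprint (2026). arXiv:2609.15720.

\bibitem[MP24]{MP24}
W.~H. Meeks III and J.~P\'erez, \textit{Geometry of branched minimal surfaces of finite index}, Adv. Nonlinear Stud. \textbf{24} (2024). arXiv:2211.03529.

\bibitem[SSY75]{SSY75}
R.~Schoen, L.~Simon and S.-T. Yau, \textit{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem[Yau75]{Yau75}
S.-T. Yau, \textit{Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 487--507.

\end{thebibliography}

\end{document}
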